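\documentclass[a4paper,12pt,reqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{hyp}{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sd}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A Fermat principle for field-road models: the case of a network of curved roads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Field-road models couple a Fisher-KPP equation with fast diffusion on a curve. The shape of the invaded region is known for a straight road and for two identical roads bounding a convex cone. We determine it for any network of curved roads, in a general field, provided the roads become flat and far apart away from a sparse set of junctions. The invasion time obeys an explicit Fermat principle in which the frequency may decrease, but not increase, along the ray. This gives the speed in every direction for cones bounded by two different roads, and shows that invasion times are not symmetric. We also find the largest speed that any geometry, flat or not, can produce.
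\end{abstract}

\section{Introduction, earlier results and description of the model}

\subsection{Field-road models}

The basic model of a biological invasion is the equation $\partial_t v-d\Delta v=f(v)$ of Fisher \cite{F} and Kolmogorov, Petrovskii and Piskunov \cite{KPP}. Throughout, $f$ is Lipschitz continuous on $[0,1]$ and differentiable at $0$, and
\[
f(0)=f(1)=0,\qquad 0<f(v)\le rv\ \text{ on }(0,1),\qquad r:=f'(0).
\]
A localized population then spreads in all directions with speed $c_{KPP}=2\sqrt{dr}$, see \cite{AW}.

To describe the effect of transportation networks, Berestycki, Roquejoffre and Rossi \cite{BRR1} set this equation in a half-plane, the field, and coupled it with a density $u$ living on the boundary, the road. On the road there is diffusion at rate $D$ and no reproduction. Individuals leave the road at rate $\mu$ and join it at rate $\nu$. The speed $c_{BRR}$ along the road exceeds $c_{KPP}$ exactly when $D>2d$. The speeds in the other directions are computed in \cite{BRR3}, and periodic coefficients are treated in \cite{GMZ,Zh}.

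Much less is known when the road is not a line. Strips and cylinders are studied in \cite{RTV,BGT}. Ducasse \cite{Du} proved that the speed along the boundary of an asymptotically conical field is $c_{BRR}$ for every opening. Henderson and Lam \cite{HL} derived a Hamilton-Jacobi equation with an effective Hamiltonian on the road (see also \cite{XH}). They obtained the whole invasion shape in a convex cone with two identical roads. For two different roads, they showed that the speed along the faster one is unchanged and that the speed along the slower one can be enhanced. A weak formulation for rectifiable roads is developed in \cite{BDLZ}, where the problem of optimizing the road is raised.

\subsection{Models with general networks and main results}

We ask two questions. Given a map of the roads, when is a given point invaded? And how fast can the invasion be, if the map can be chosen freely?

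\begin{hyp}\label{gn}General network. There is $\kappa\in(0,1)$ such that the following holds.

The field $\Omega\subset\R^2$ is open and connected, possibly the whole plane. In the disc of radius $\kappa$ around any boundary point it is, up to a rotation, the epigraph of a $\kappa^{-1}$-Lipschitz function.

The network $\Gamma\subset\overline\Omega$ is a locally finite union of closed simple Lipschitz arcs, bounded or not, which meet only at their endpoints. These arcs are the roads. Each connected component of $\Gamma$ has diameter at least $\kappa$, and the length of $\Gamma$ in a disc of radius $s\le1$ is at most $s/\kappa$. Each road has its own constants $D,\mu,\nu\in[\kappa,\kappa^{-1}]$.
\end{hyp}

The system reads
\begin{equation}\label{syst}
\left\{
\begin{array}{rll}
\partial_t u-D\partial_{ss}^2u&=\nu v-\mu u&\text{ on }\Gamma,\\
\partial_t v-d\Delta v&=f(v)&\text{ in }\Omega\setminus\Gamma,\\
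d\partial_n v&=\mu u-\nu v&\text{ on }\Gamma,\\
\partial_n v&=0&\text{ on }\partial\Omega\setminus\Gamma .
\end{array}
\right.
\end{equation}
Across a road inside $\Omega$, $v$ is continuous and $\partial_nv$ is the sum of the two outer normal derivatives. At an endpoint, $\mu u/\nu$ is continuous and the outgoing fluxes $D\partial_su$ add up to zero. We describe a solution by the single function $w$ equal to $v$ off $\Gamma$ and to $\mu u/\nu$ on $\Gamma$, so that the invaded state is $w=1$. We write $\rho$ for the geodesic distance in $\overline\Omega$ and $B(X,R)$ for its open balls.

Call \emph{model} a pair $(\Omega',\Gamma')$ where, for some $\delta$-Lipschitz function $g:\R\to\R$ and up to a rotation, $\Omega'$ is the plane or the epigraph of $g$, and $\Gamma'$ is empty or the graph of $g$, with constant $D,\mu,\nu$. A point $Z$ is \emph{$\delta$-flat} if the ball $B(Z,1/\delta)$, the roads in it and their constants are the same as in such a model. Given a curve, cover its points that are not $\delta$-flat by finitely many balls of radii $r_j\ge1/\delta$, and take the infimum of $\sum r_j$. Let $\Sd_\delta(X,L)$ be the supremum of this quantity over the curves of length at most $L$ issued from $X$.

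\begin{hyp}\label{af}Asymptotically flat network. For every $\delta\in(0,1)$, we have $\Sd_\delta(X,L)=o(L)$ as $L\to+\infty$.
\end{hyp}

This does not depend on $X$. It holds in particular if, for each $\delta$, the points that are not $\delta$-flat form a bounded set. Examples are the fields of \cite{Du}, any convex field not contained in a strip with $\Gamma=\partial\Omega$, finitely many roads whose tangents have distinct limits, and logarithmic spirals. Infinitely many junctions are allowed, and the rescaled networks need not converge.

We now define the travel time. For $\lambda\ge r$, let $k_0(\lambda)=\sqrt{(\lambda-r)/d}$. The \emph{wave number} $k(Z,\lambda)$ is $k_0(\lambda)$ if $Z\notin\Gamma$. If $Z\in\Gamma$, it is the largest $k\in[0,k_0(\lambda)]$ such that
\begin{equation}\label{disp}
Dk^2\le\lambda+\frac{\mu\, jd\beta}{\nu+jd\beta},\qquad \beta=\sqrt{k_0(\lambda)^2-k^2},
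\end{equation}
where $j=1$ if $Z\in\partial\Omega$ and $j=2$ otherwise. For $j=1$ this is the dispersion relation of \cite{BRR1}: a tail $e^{\lambda t-ks}$ of frequency $\lambda$ travels with speed $\lambda/k$. For a curve $\gamma$ in $\overline\Omega$ of length $|\gamma|$, parametrized by arclength, set
\begin{equation}\label{fermat}
\T(\gamma)=\sup\left\{\int_0^{|\gamma|}\frac{k(\gamma(s),\lambda(s))}{\lambda(s)}\,ds\ :\ \lambda:[0,|\gamma|]\to[r,2r]\text{ non-increasing}\right\},
\end{equation}
and let $T(X,Y)$ be the infimum of $\T(\gamma)$ over the curves from $X$ to $Y$. Our main result is the following.

\begin{theorem}\label{main}
Assume Hypotheses \ref{gn} and \ref{af}. Let $w$ be the solution of \eqref{syst} with a compactly supported, non-zero initial datum $0\le w_0\le1$, and let $X\in\overline\Omega$. Then, for every $\eta\in(0,1)$,
\[
\inf_{T(X,Y)\le(1-\eta)t}w(t,Y)\underset{t\to+\infty}{\longrightarrow}1,\qquad
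\sup_{T(X,Y)\ge(1+\eta)t}w(t,Y)\underset{t\to+\infty}{\longrightarrow}0 .
\]
\end{theorem}

If $\lambda$ were unconstrained in \eqref{fermat}, we would get Huygens' principle, with speed $c_{KPP}$ in the field and $c_{BRR}$ on a boundary road. This already fails in the half-plane \cite{BRR3,HL}. If $\lambda$ were constant, we would get a symmetric time, as for the linearized system. We will see that this fails too.

Theorem \ref{main} follows from an estimate that is uniform over all geometries. From now on,
\begin{equation}\label{datum}
0\le w_0\le\one_{B(X,1/\kappa)},\qquad \int_\Omega v_0+\int_\Gamma u_0\ge\kappa .
\end{equation}
Fix $\eps\in(0,\frac12)$. The invasion of $Y$ begins and ends at the times
\[
t^-(Y)=\inf\Big\{t:\sup_{B(Y,1)}w(t)\ge\eps\Big\},\qquad
t^+(Y)=\inf\Big\{t:\inf_{B(Y,1)}w(t')\ge1-\eps\ \ \forall t'\ge t\Big\}.
\]

\begin{theorem}\label{unif}
For every $\eta>0$ there are $\delta,C>0$, depending only on $\eta,\eps,\kappa,d,f$, such that under Hypothesis \ref{gn} and \eqref{datum}, for every $Y\in\overline\Omega$ and with $\ell=\rho(X,Y)$,
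\[
|t^\pm(Y)-T(X,Y)|\le\eta\,\ell+C\big(1+\Sd_\delta(X,C\ell)\big).
\]
\end{theorem}

For computations we use the variable $\tau=1/\lambda$, which is non-decreasing along the curve with values in $J=[\frac1{2r},\frac1r]$, and the \emph{slowness} $\sigma(Z,\tau)=\tau k(Z,1/\tau)$. In the field the slowness is $\sigma_0(\tau)=\sqrt{\tau(1-r\tau)/d}$. For $0\le s\le\sigma_0(\tau)$ and $\vartheta\ge0$, let
\[
H(s,\tau,\vartheta)=\sigma_0(\tau)\cos\Big[\Big(\arccos\frac{s}{\sigma_0(\tau)}-\vartheta\Big)_+\Big]\qquad(H=0\text{ if }\tau=1/r).
\]

\begin{theorem}\label{cone}
Let $\Omega$ be the epigraph of a $C^1$ function $g$ with $g'(x)\to\pm a$ as $x\to\pm\infty$, and let $\vartheta_0\in(0,2\pi)$ be the opening of the cone $\{y>a|x|\}$. Let the two halves of $\partial\Omega$ be roads $\Gamma_1,\Gamma_2$ with the same $\mu,\nu$, with diffusivities $D_1\ge D_2$ and slownesses $\sigma_1,\sigma_2$. Set $\sigma_{12}(\tau)=H(\sigma_1(\tau),\tau,\vartheta_0)$. If $Y$ goes to infinity in the direction making the angle $\vartheta\in[0,\vartheta_0]$ with that of $\Gamma_2$, then $|Y|/t^\pm(Y)\to c(\vartheta)$, where
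\[
\frac1{c(\vartheta)}=\min\Big\{\max_{\tau\in J}H\big(\sigma_1(\tau),\tau,\vartheta_0-\vartheta\big),\ \max_{\substack{\tau,\tau'\in J\\ \tau\le\tau'}}H\big(\min\{\sigma_{12}(\tau),\sigma_2(\tau')\},\tau',\vartheta\big)\Big\}.
\]
In particular, the speed along the slower road is given by
\begin{equation}\label{slow}
\frac1{c(0)}=\max_{\tau\le\tau'}\ \min\{\sigma_{12}(\tau),\sigma_2(\tau')\}.
\end{equation}
\end{theorem}

\begin{cor}\label{effects}
(i) For some parameters in Theorem \ref{cone}, $c(0)$ is strictly larger than both speeds obtained in the same direction by removing one of the two roads.

(ii) For some other parameters, the maximum in \eqref{slow} is not attained with $\tau=\tau'$.

(iii) Let $\Omega=\R^2$, $\Gamma=(-\infty,0]\times\{0\}$ and $D>2d$. As $L\to+\infty$, the time needed to invade $(L,0)$ from $(-L,0)$, divided by the time needed to invade $(-L,0)$ from $(L,0)$, tends to a limit smaller than $1$.
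\end{cor}

The effect in (i) is akin to the anomalous spreading of cooperative systems \cite{WLL}. Theorem \ref{unif} also covers periodic networks with a large mesh. Let $\rho_\lambda(P,Q)$ be the infimum of $\int_\gamma k(\cdot,\lambda)\,ds$ over the curves from $P$ to $Q$.

\begin{cor}\label{per}
Let $\Gamma$ be a $\mathbb Z^2$-periodic network of $C^1$ roads in $\Omega=\R^2$. Set $\|Y\|_\lambda=\lim_n\rho_\lambda(0,nY)/n$ and $N(Y)=\max_{r\le\lambda\le2r}\|Y\|_\lambda/\lambda$. The invasion times $t_L^\pm$ from $X=0$ for the dilated network $L\Gamma$ satisfy
\[
\lim_{L\to+\infty}\ \limsup_{|Y|\to+\infty}\Big|\frac{t^\pm_L(Y)}{N(Y)}-1\Big|=0 .
\]
\end{cor}

Hypothesis \ref{af} cannot be dropped from Theorem \ref{main}, since the speed in a strip depends on its width \cite{RTV}. Our last result needs no flatness.

\begin{theorem}\label{limit}
Assume Hypothesis \ref{gn}, and let $\overline D=\max\{2d,\sup_\Gamma D\}$. There is $C$ such that, for all $Y$,
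\[
t^-(Y)\ge\frac{\rho(X,Y)}{c_{\max}}-C,\qquad c_{\max}:=\overline D\sqrt{\frac{r}{\overline D-d}} .
\]
Assume moreover that all roads have the same constants, with $D>2d$, and that $(\Omega,\Gamma)$ is invariant under a lattice $G$ of rank one or two, with $\overline\Omega/G$ compact. If $|Y_n|/t^-(Y_n)\to c_{\max}$ along a sequence going to infinity in a direction $e$, then $\Omega$ and $\Gamma$ are invariant under all translations parallel to $e$, and the area of field per unit length of road is $R_M=\frac{D\nu}{(D-2d)\mu}$.
\end{theorem}

The bound is sharp. It is $c_{KPP}$ if $\overline D=2d$. If $D>2d$, Rossi, Tellini and Valdinoci \cite[Theorem 1.2]{RTV} proved that the fastest strip has half-width $R_M$ and speed $c_{\max}$. So no field and no network is faster than their strip.

For the scalar equation with slowly varying coefficients, Freidlin \cite{Fr} and Evans and Souganidis \cite{ES} showed that the front is governed by an action subject to a constraint along the whole path, and that the linear prediction can fail. The monotonicity in \eqref{fermat} is a dual form of their constraint. We do not go through a Hamilton-Jacobi equation, because the geometry may have no limit and the junctions are arbitrary. For bounds on scalar KPP speeds in general domains and media, see \cite{BHN,BN}.

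Section \ref{prel} gathers estimates on the linearized system. Section \ref{chains} proves invasion and compares $t^\pm$ with sums along chains of points. Section \ref{flat} evaluates one step of a chain in a flat region. Theorems \ref{main} and \ref{unif} are proved in Section \ref{proofs}, their consequences in Section \ref{appl}, and Theorem \ref{limit} in Section \ref{fastest}.

\section{Preliminary results}\label{prel}

From now on, $C$ denotes constants depending only on $\kappa,d,f,\eps$. Further dependence is shown by a subscript.

\subsection{Existence and a weighted estimate}

Let $m$ be the area measure on $\Omega$ plus $\frac\nu\mu\,ds$ on $\Gamma$. Norms, scalar products, suprema and infima of solutions refer to $m$. Let $b=1$ off $\Gamma$ and $b=0$ on $\Gamma$. Hypothesis \ref{gn} gives
\begin{equation}\label{vol}
\int_{B(Z,s)}b\,dm\ge s^2/C\quad(s\le1),\qquad m(B(Z,R))\le CR^2\quad(R\ge1).
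\end{equation}
An element $z$ of $L^2(m)$ is a pair $(z_\Omega,z_\Gamma)$. Let $\F=H^1(\Omega)\times H^1(\Gamma)$, the functions of $H^1(\Gamma)$ being continuous at junctions. Write $[z]^2$ for $d|\nabla z_\Omega|^2$ off $\Gamma$ and for $D|\partial_sz_\Gamma|^2$ on $\Gamma$, and set
\[
\E(z)=\int[z]^2\,dm+\int_\Gamma\nu\,(z_\Omega-z_\Gamma)^2\,ds .
\]
The bound on the length of $\Gamma$ in discs makes the trace $H^1(\Omega)\to L^2(\Gamma)$ bounded \cite[Section 1.4]{Ma}. Hence $\E$ is a Dirichlet form with domain $\F$. Let $\mathcal A$ be its generator, $P_t=e^{t\mathcal A}$ and $S_t=e^{t(\mathcal A+rb)}$. On non-negative functions, $P_t\le S_t\le e^{rt}P_t$. By \eqref{vol}, logarithmic cut-off functions have arbitrarily small energy, so $P_t1=1$.

The weak form of \eqref{syst} is $\partial_tw=\mathcal Aw+bf(w)$. Picard iteration in Duhamel's formula gives a unique solution with values in $[0,1]$, and the comparison principle. With $\omega(s)=\sup_{0<v\le\min(s,1)}(r-f(v)/v)$, which tends to $0$ with $s$, every solution satisfies
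\begin{equation}\label{sand}
P_tw(0)\le w(t)\le S_tw(0),\qquad w(t)\ge e^{-t\,\omega(e^{rt}\sup w(0))}S_tw(0).
\end{equation}
Write $\one_Z=\one_{B(Z,1)}$. The main linear quantity is
\[
a_t(Z,Y)=-\log\langle S_t\one_Z,\one_Y\rangle .
\]
We bound it from below by Davies' method \cite{Da}.

\begin{lemma}\label{davies}
Let $\phi$ be $\alpha$-Lipschitz for $\rho$, and assume that
\begin{equation}\label{form}
\int([\phi]^2+rb)z^2\,dm\le\E(z)+\lambda\|z\|_2^2\qquad\text{for all }z\in\F.
\end{equation}
Then $\lambda t+a_t(Z,Y)\ge\phi(Y)-\phi(Z)-2\alpha-C$ for all $t\ge0$ and all $Z,Y$.
\end{lemma}

\begin{proof}
Truncating $\phi$ preserves \eqref{form}, so we may take $\phi$ bounded. For $z=e^\phi S_tz_0$ we have
\[
\frac12\frac{d}{dt}\|z\|_2^2=-\E(e^{-\phi}z,e^\phi z)+r\int bz^2\,dm=-\E(z)+\int([\phi]^2+rb)z^2\,dm .
\]
Thus $\|e^\phi S_te^{-\phi}\|_{2\to2}\le e^{\lambda t}$. Apply this to $e^\phi\one_Z$ and pair with $e^{-\phi}\one_Y$.
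\end{proof}

\subsection{Gaussian bounds and Harnack inequality}

\begin{lemma}\label{gauss}
The kernel $p_t$ of $P_t$ satisfies, with $\rho=\rho(Z,Y)$,
\[
p_t(Z,Y)\le Ce^{-\rho^2/(Ct)}\quad(t\ge1),\qquad p_t(Z,Y)\ge e^{-Ct-C\rho^2/t}\quad(t\ge3).
\]
\end{lemma}

\begin{proof}
\emph{Upper bound.} Nash's inequality in $\Omega$ and the embedding $H^1(\Gamma)\subset L^\infty(\Gamma)$ give $\|z\|_2^4\le C(\E(z)+\|z\|_2^2)\|z\|_1^2$. Hence $\|P_t\|_{q\to\infty}\le(C/t)^{1/q}$ for $t\le1$, see \cite{Da}. If $\phi$ is bounded and $\alpha$-Lipschitz, the computation of Lemma \ref{davies} shows that $P_t^\phi=e^\phi P_te^{-\phi}$ has norm at most $e^{C\alpha^2t}$ on $L^2$. Following \cite{Co}, we use Stein interpolation between this bound for the weight $q\phi$ and the unweighted bound $L^{2q-2}\to L^\infty$. For $q\ge2$ and $t\le1$, it yields
\[
\|P_t^\phi\|_{q\to2q}\le(C/t)^{1/(2q)}e^{Cq\alpha^2t}.
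\]
Composing these bounds with $q=2^i$ and $t=\frac32 4^{-i}$, $i\ge1$, gives $\|P^\phi_{1/2}\|_{2\to\infty}\le Ce^{C\alpha^2}$. By duality, $\|P_t^\phi\|_{1\to\infty}\le Ce^{C\alpha^2t}$ for $t\ge1$. Take for $\phi$ a truncation of $\alpha\rho(Z,\cdot)$ and optimize in $\alpha$.

\emph{Lower bound.} The Neumann heat kernel $n_t$ of $d\Delta$ in the uniformly Lipschitz domain $\Omega$ satisfies $(Ct)^{-1}e^{-C\rho^2/t}\le n_t\le Ct^{-1}e^{-\rho^2/(Ct)}$ for $t\le1$, see \cite{St,GS}. In particular $\int_\Gamma n_t(\cdot,Y)\,ds\le Ct^{-1/2}$. Let $\tilde n_t\le n_t$ be the kernel of the form $d\int_\Omega|\nabla v|^2+\int_\Gamma\nu v^2$. Duhamel's formula, split at time $t/2$, gives $\tilde n_t\ge n_t-Ct^{-1/2}$. So there is $t_0\ge 1/C$ such that $\tilde n_t\ge1/(Ct)$ when $t\le t_0$ and $\rho\le3\sqrt t$. Chaining this bound along a geodesic, in $\lceil\max(t/t_0,\rho^2/t)\rceil$ steps, gives $\tilde n_t\ge e^{-Ct-C\rho^2/t}$ for $t\ge1$.

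The flux from the roads to the field is non-negative, so $p_t\ge\tilde n_t$ between points of the field. Hence $P_tb\ge1/C$ in the field for $t\le1$. The equation on the roads then gives $P_tb\ge(1-e^{-\kappa t})/C$ on $\Gamma$. By the upper bound, there is $R\le C$ such that $\int_{B(Z,R)}p_1(Z,\cdot)b\,dm\ge1/C$ for almost every $Z$. We conclude by writing $P_t=P_1P_{t-2}P_1$ and bounding the middle kernel from below by $\tilde n_{t-2}$.
\end{proof}

We list some consequences. First,
\begin{equation}\label{rough}
a_t\ge\frac{\rho^2}{Ct}-rt-C\quad(t\ge1),\qquad a_t\le C\Big(t+\frac{\rho^2}t\Big)\quad(t\ge3).
\end{equation}
Next, if $K\ge6$ is a large enough constant, then $p_1(Z',\cdot)\le Cp_{1+s}(Z'',\cdot)$ whenever $\rho(Z',Z'')\le4$ and $K-3\le s\le K$. This gives a Harnack inequality: for $z\ge0$,
\begin{equation}\label{harnack}
\sup_{B(Z,2)}S_tz\le C\inf_{B(Z,2)}S_{t+s}z\qquad(t\ge1,\ K-3\le s\le K).
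\end{equation}
Finally, $\one_{B(Z,1/\kappa)}\le CS_3\one_Z$, and $S_3z\ge C^{-1}\langle z,\one_Y\rangle\one_Y$ for $z\ge0$. Therefore, for all $t\ge0$,
\begin{equation}\label{point}
\sup_{B(Y,1)}S_t\one_{B(Z,1/\kappa)}\le Ce^{-a_{t+K}(Z,Y)},\qquad S_{t+3}\one_Z\ge C^{-1}e^{-a_t(Z,Y)}\one_Y .
\end{equation}

\section{Invasion for general networks and reduction to chains}\label{chains}

This section uses only Hypothesis \ref{gn}.

\subsection{Invasion}

\begin{prop}\label{inv}
If a solution satisfies $w(0)\ge e^{-A}\one_Z$ with $A\ge0$, then $w(t)\ge1-\eps$ on $B(Y,1)$ for all $t\ge C(1+A+\rho(Z,Y))$.
\end{prop}

\begin{proof}
\emph{First step: linear growth.} Let $V(R)=m(B(Z,R))$ and $R_0\ge1$. By \eqref{vol}, there is $R\in[R_0,C_{R_0}]$ with $V(3R)\le10V(R)$. By \eqref{vol} and Fubini's theorem, $\int_{B(Z,2R)}b\,dm\ge V(R)/C$. Let $0\le\psi\le1$ be $R^{-1}$-Lipschitz, equal to $1$ on $B(Z,2R)$ and to $0$ outside $B(Z,3R)$. If $R_0$ is a large constant,
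\[
r\int b\psi^2\,dm-\E(\psi)\ge V(R)/C-CR^{-2}V(3R)\ge\|\psi\|_2^2/C .
\]
The spectral theorem and Jensen's inequality give $\langle S_t\psi,\psi\rangle\ge e^{t/C}\|\psi\|_2^2$. By Lemma \ref{gauss}, $S_{t+6}\one_Z\ge C^{-1}e^{t/C}$ on $B(Z,2)$. Fix a constant $t_1$ such that $S_{t_1}\one_Z\ge 2e$ on $B(Z,2)$ for all $Z$.

\emph{Second step: a positive lower bound.} By \eqref{sand}, there is a constant $\theta_0>0$ such that $w(0)\ge\theta\one_Z$ with $\theta\le\theta_0$ implies $w(t_1)\ge e\theta$ on $B(Z,2)$. By induction, $w(it_1)\ge\min(\theta_0,e^{i-A})\one_Y$ for integers $i\ge\rho(Z,Y)$. Using $w(t+s)\ge P_sw(t)$ for $3\le s\le3+t_1$, we find a constant $\theta_1>0$ such that $w(t)\ge\theta_1\one_Y$ for all $Y$ and all $t\ge C(1+A+\rho(Z,Y))$.

\emph{Third step: convergence to $1$.} Let $\underline w\ge\theta_1$ be the solution with constant datum $\theta_1$. Choose $q>0$ such that $f(v)\ge q(1-\frac\eps2-v)$ on $[\theta_1,1]$, and let $Q_t=e^{t(\mathcal A-qb)}$. By comparison, $1-\frac\eps2-\underline w(t)\le Q_t1$. Moreover,
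\[
Q_41=1-q\int_0^4P_s(b\,Q_{4-s}1)\,ds\le1-qe^{-4q}\int_3^4P_sb\,ds\le1-1/C .
\]
So $\underline w(t_2)\ge1-\frac{3\eps}4$ for some constant $t_2\ge1$. If $w(t)\ge\theta_1$ on $B(Y,R)$, then, $f$ being Lipschitz,
\[
w(t+t_2)\ge\underline w(t_2)-e^{Ct_2}P_{t_2}\one_{B(Y,R)^c}.
\]
By Lemma \ref{gauss}, the last term is at most $\eps/4$ on $B(Y,1)$ if $R$ is a large constant. The second step concludes the proof.
\end{proof}

Under \eqref{datum} we have $w(3)\ge\one_X/C$. Together with \eqref{sand}, \eqref{rough} and \eqref{point}, the proposition gives, with $\ell=\rho(X,Y)$,
\begin{equation}\label{ballistic}
\ell/C-C\le t^-(Y)\le t^+(Y)\le C(1+\ell).
\end{equation}

\subsection{Chains}

A \emph{chain} is a sequence $X_0=X,X_1,\dots,X_n=Y$ in $\overline\Omega$. We write $\rho_i=\rho(X_{i-1},X_i)$. The next two propositions say that $Y$ is invaded when there is a chain along which the linearized system loses little on every final portion. The decomposition into unit cells is in the spirit of \cite{Z}.

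\begin{prop}\label{upper}
Let $t=nh$ with $h\ge2$ and $n\ge1$, and assume that $\sup_{B(Y,1)}w(t)\ge\eps$. There is a chain such that, with $a_i=a_{h+K}(X_{i-1},X_i)$,
\[
\sum_i\rho_i^2\le Cht,\qquad\sum_i\rho_i\le Ct,\qquad\sum_{i>j}a_i\le Cn\log h\quad(0\le j<n).
\]
\end{prop}

\begin{proof}
Let $\mathcal N$ be a maximal $1$-separated subset of $\overline\Omega$, and let $W_i(Z)=\sup_{B(Z,1)}w(ih)\le1$. By \eqref{sand} and \eqref{point},
\[
W_1(Z)\le Ce^{-a_{h+K}(X,Z)},\qquad W_i(Z)\le C\sum_{Z'\in\mathcal N}W_{i-1}(Z')e^{-a_{h+K}(Z',Z)} .
\]
By \eqref{vol}, $\sum_{Z'\in\mathcal N}(1+\rho(Z,Z'))^{-3}\le C$. So, starting from $X_n=Y$, we can choose $X_{n-1},\dots,X_1$ with $W_i(X_i)\le C(1+\rho_i)^3e^{-a_i}W_{i-1}(X_{i-1})$. Multiplying these inequalities gives
\[
\sum_{i>j}a_i\le Cn+3\sum_i\log(1+\rho_i)\le Cn\log h+\frac3h\sum_i\rho_i\qquad(0\le j<n).
\]
For $j=0$, \eqref{rough} and Young's inequality yield $\sum\rho_i^2\le Cht$. Then $\sum\rho_i\le Ct$ by the Cauchy-Schwarz inequality, and the last claim follows.
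\end{proof}

\begin{prop}\label{lower}
There is a constant $C_0\ge1/r$ such that, for every chain and all times $t_i\in[3,M]$,
\[
t^+(Y)\le\sum_it_i+C_0\max_{0\le j\le n}\sum_{i>j}a_{t_i}(X_{i-1},X_i)+Cn+C_M .
\]
\end{prop}

\begin{proof}
Choose $0\le A_0\le C_M$ so large that $w(3)\ge e^{-A_0}\one_X$ and $(M+3)\,\omega(e^{r(M+3)-A_0})\le1$. Write $a_i=a_{t_i}(X_{i-1},X_i)$. If $w(s)\ge e^{-A}\one_{X_{i-1}}$ with $A\ge A_0$, then comparison, \eqref{sand} and \eqref{point} give $w(s+t_i+3)\ge e^{-A-a_i-C}\one_{X_i}$. So $w\ge e^{-A_n}\one_Y$ at time $3+\sum(t_i+3)$, where $A_i=\max(A_0,A_{i-1}+a_i+C)$. This recursion gives $A_n\le A_0+Cn+\max_j\sum_{i>j}a_i$. Apply Proposition \ref{inv}.
\end{proof}

The frequency enters through Abel's formula: with $\tau_0=0$,
\begin{equation}\label{abel}
\sum_{i=1}^n\tau_ia_i=\sum_{j=0}^{n-1}(\tau_{j+1}-\tau_j)\sum_{i>j}a_i .
\end{equation}
Non-decreasing sequences $(\tau_i)$ are thus the multipliers for the constraints on final sums. The next lemma, of Shapley-Folkman type (compare \cite{BG}), bounds the duality gap.

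\begin{lemma}\label{round}
Let $E_1,\dots,E_n\subset\R^2$ be non-empty and bounded, and let $\Theta=\{\tau_-\le\tau_1\le\dots\le\tau_n\le\tau_+\}$, where $0\le\tau_-\le\tau_+$. There are $(t_i,a_i)\in E_i$ such that
\[
\max_\Theta\sum_i(t_i+\tau_ia_i)\le\max_\Theta\sum_i\inf_{(t,a)\in E_i}(t+\tau_ia)+2(1+\tau_+)\Big(\sum_i(\operatorname{diam}E_i)^2\Big)^{1/2}+1 .
\]
\end{lemma}

\begin{proof}
The set $\Theta$ is convex and compact. By the minimax theorem \cite{Si}, there are points $\bar e_i$ in the convex hulls of the $E_i$ that satisfy the inequality without the square root term. Choose independent random points $e_i\in E_i$ with means $\bar e_i$. By Doob's inequality, some outcome satisfies $\max_j|\sum_{i>j}(e_i-\bar e_i)|\le2(\sum(\operatorname{diam}E_i)^2)^{1/2}$. Conclude with \eqref{abel}.
\end{proof}

\section{Flat pieces of the network}\label{flat}

In this section and the next one, $0<\eta<\min(r,\frac1{2r},\frac12)$. In a model we use the \emph{straightened coordinates} $(x,y)$, where $y$ is the height above the graph of $g$. This change of variables preserves area, and changes lengths and gradients by factors $1+O(\delta)$. The wave number of the road of the model is written $k_\Gamma$.

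\subsection{Remarks on wave numbers}

\begin{lemma}\label{wave}
Consider a point of a road. Let $I=(0,+\infty)$ if $j=1$ and $I=\R$ if $j=2$.

(i) The wave number is continuous in $(D,\mu,\nu,\lambda)$, satisfies $k_0/C\le k\le k_0$, and
\begin{equation}\label{ray}
k^2=\inf_{\psi\in H^1(I),\ \xi\in\R}\frac{\int_I\big(d\psi'^2+(\lambda-r)\psi^2\big)+\nu(\psi(0)-\xi)^2+\lambda\frac\nu\mu\xi^2}{d\int_I\psi^2+D\frac\nu\mu\xi^2}.
\end{equation}

(ii) The slowness $\sigma$, like $\sigma_0$, is concave on $(0,\frac1r]$ and non-decreasing on $(0,\frac1{2r}]$.

(iii) If $D>2d$, then $\sigma<\sigma_0$ and $\sigma'>0$ at $\tau=\frac1{2r}$.
\end{lemma}

\begin{proof}
(i) Functions $\psi$ spread out far from $0$ show that the infimum is at most $k_0^2$. Let $0\le q\le k_0$ and $\beta=\sqrt{k_0^2-q^2}$. For fixed $\psi(0)$, the infimum of $d\int_I(\psi'^2+\beta^2\psi^2)$ is $jd\beta\psi(0)^2$. Minimizing next in $\psi(0)$, we see that the quotient is always at least $q^2$ if and only if
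\[
\frac{\nu\,jd\beta}{\nu+jd\beta}+\frac\nu\mu(\lambda-Dq^2)\ge0 .
\]
This is \eqref{disp}, which proves \eqref{ray}. The left-hand side is continuous and strictly decreasing in $q$, so $k$ is continuous. By \eqref{ray}, $k^2\ge(\lambda-r)/\max(d,D)$.

(ii) By \eqref{ray}, $k^2$ is concave in $\lambda$. Hence so is $k$, and $\tau k(1/\tau)$ is concave in $\tau$. By \eqref{disp}, $\sigma(\tau)$ is the largest $s\in[0,\sigma_0(\tau)]$ such that
\begin{equation}\label{disp2}
Ds^2\le\tau+\frac{\tau^2\mu\,jd\,\tilde\beta}{\nu\tau+jd\,\tilde\beta},\qquad\tilde\beta=\sqrt{\sigma_0(\tau)^2-s^2}.
\end{equation}
The right-hand side increases with $\tau$ and $\tilde\beta$, and $\sigma_0$ increases on $(0,\frac1{2r}]$.

(iii) At $\tau=\frac1{2r}$ we have $D\sigma_0^2>\tau$. So \eqref{disp2} is an equality with $\tilde\beta>0$ near this point. Differentiate it and use $\sigma_0'(\frac1{2r})=0$.
\end{proof}

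In particular $|\gamma|/C\le\T(\gamma)\le|\gamma|/c_{KPP}$. We also use \eqref{fermat} for a \emph{broken curve}, that is, a finite list of curves run through in order. As $0\le\sigma\le1/c_{KPP}$, deleting a piece does not increase $\T$, and inserting a piece of length $l$ increases it by at most $l/c_{KPP}$.

\subsection{Upper bound for the linearized system}

\begin{lemma}\label{stepup}
There is a constant $C_1$ with the following property. Let $h\ge1$ and $\lambda\in[r+\eta,2r]$. If $\rho(Z,Y)\ge C_1h$, or if $Z$ is $\delta$-flat with $\delta\le1/(C_\eta h)$, then
\[
\lambda h+a_h(Z,Y)\ge\rho_\lambda(Z,Y)-C\sqrt h .
\]
\end{lemma}

\begin{proof}
Since $\rho_\lambda\le C\rho$, the first case follows from \eqref{rough}. Assume now that $Z$ is $\delta$-flat and that $\rho(Z,Y)<C_1h$. We apply Lemma \ref{davies} to an Agmon weight \cite{Ag}, made constant in the direction transverse to the road.

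Let $\rho'_\lambda$ be the distance $\rho_\lambda$ of the model. As $1/C_\eta\le k\le C$, we have $\rho'_\lambda(Z,Y)=\rho_\lambda(Z,Y)$. Let $\Pi(x,y)=(x,\operatorname{sgn}(y)(|y|-\sqrt h)_+)$, and define on $B(Z,1/\delta)$
\[
\phi=\min\{\rho'_\lambda(Z,\Pi(\cdot)),\ \rho_\lambda(Z,Y)\}.
\]
This function is constant outside $B_1=B(Z,R)$, for some $R\le C_\eta h$. We may assume that $1/\delta\ge2(R+h)$, and we extend $\phi$ by this constant to $\overline\Omega$. Then $\phi(Y)-\phi(Z)\ge\rho_\lambda(Z,Y)-C\sqrt h$, and $|\nabla\phi|\le(1+C\delta)k_0$. If the model has a road, then in the part of $B(Z,1/\delta)$ where $|y|<\sqrt h$ the function $\phi$ depends only on $x$. There we have $|\nabla\phi|\le(1+C\delta)k_\Gamma$ and $|\partial_s\phi|\le k_\Gamma$.

Let $\zeta=\frac\pi2\min\{1,2\rho(\cdot,\Gamma\cap B_1)/\sqrt h\}$, with $\zeta=\frac\pi2$ if $\Gamma\cap B_1$ is empty. For $z\in\F$, set $z_1=z\cos\zeta$ and $z_2=z\sin\zeta$. Then $z_1^2+z_2^2=z^2$ and
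\[
\E(z_1)+\E(z_2)=\E(z)+\int[\zeta]^2z^2\,dm\le\E(z)+\frac Ch\|z\|_2^2 .
\]
Where $z_2\ne0$ we have $[\phi]^2+rb\le\lambda+C\delta$, because $dk_0^2+r=\lambda$ and $\phi$ is constant on $\Gamma\setminus B_1$. The function $z_1$ is supported in the part of the ball where $|y|<\sqrt h$. Applying \eqref{ray} to it on each line $\{x=\text{const}\}$ and integrating in $x$, we get
\[
\int([\phi]^2+rb)z_1^2\,dm\le\E(z_1)+(\lambda+C\delta)\|z_1\|_2^2 .
\]
So \eqref{form} holds with $\lambda+C/h$ in place of $\lambda$, and Lemma \ref{davies} concludes the proof.
\end{proof}

\subsection{Lower bound for the linearized system}

The compactly supported subsolutions of \cite{BRR1,Du} need control of the curvature. We use instead Moser's logarithmic test function \cite{Mo}, for which a Lipschitz road is enough.

\begin{lemma}\label{steplow}
There are $l\ge1/\eta$, $M\ge3$ and $\delta_0\le1/l$, depending on $\eta$, with the following property. If $\gamma$ is a curve of length at most $l$ from a $\delta$-flat point $Z$ to a point $Y$, with $\delta\le\delta_0$, then for every $\lambda\in[r+\eta,1/\eta]$,
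\[
\min_{3\le t\le M}\big(\lambda t+a_t(Z,Y)\big)\le\int_\gamma k(\cdot,\lambda)\,ds+2\eta l .
\]
\end{lemma}

\begin{proof}
We fix $l$ at the end. We then take $\delta_0\le 1/l$ so small that all the test functions below are supported in $B(Z,1/\delta)$. The constants $C_\eta$ in this proof do not depend on $l$.

\emph{First step: a logarithmic estimate.} Set
\[
\varphi=\int_3^{+\infty}e^{-\lambda t}S_t\one_Z\,dt,\qquad\Phi(P)=\log\langle\varphi,\one_P\rangle=\log\int_3^{+\infty}e^{-\lambda t-a_t(Z,P)}\,dt .
\]
Since $\lambda>r$, we have $\varphi\in\F$ and $(\lambda-\mathcal A-rb)\varphi=e^{-3\lambda}S_3\one_Z\ge0$. By \eqref{harnack}, $\sup\varphi\le C_\eta\inf\varphi$ on every ball of radius $2$. With \eqref{rough}, this gives
\begin{equation}\label{coarse}
\Phi(Z)\ge-C_\eta,\qquad|\log\varphi-\Phi(P)|\le C_\eta(1+\rho(\cdot,P))\quad\text{for every }P .
\end{equation}
Let $\Psi=(\Psi_\Omega,\Psi_\Gamma)$ be Lipschitz with compact support, and test the inequality for $\varphi$ against $\Psi^2/\varphi$. For the gradient terms we use $\nabla\varphi\cdot\nabla(\Psi^2/\varphi)=|\nabla\Psi|^2-|\nabla\Psi-\Psi\nabla\log\varphi|^2$. For the exchange term we use $(A-B)(p^2/A-q^2/B)\le(p-q)^2$, valid for $A,B>0$. We obtain
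\begin{equation}\label{picone}
\int_\Omega d|\nabla\Psi-\Psi\nabla\log\varphi|^2+\int_\Gamma D\frac\nu\mu|\partial_s\Psi-\Psi\partial_s\log\varphi|^2\le\E(\Psi)+\int(\lambda-rb)\Psi^2\,dm .
\end{equation}

\emph{Second step: decay along the road.} Let $P,Q$ be points of $\gamma$ on the road, say $P=(0,0)$ and $Q=(L,0)$ in straightened coordinates, with $0\le L\le l$. Choose $(\psi,\xi)$, with $\psi$ Lipschitz and compactly supported, for which the denominator in \eqref{ray} is $1$ and the numerator is at most $(k_\Gamma+\eta)^2$. The parameters range over a compact set and $k_\Gamma$ is continuous, so finitely many pairs suffice, up to normalization. Hence $\xi$, $\psi$, $\psi'$ and the support of $\psi$ are bounded by $C_\eta$.

Let $\chi$ be the $1$-Lipschitz function equal to $1$ on $[0,L]$ and to $0$ outside $[-1,L+1]$. Take $\Psi=(\chi(x)\psi(y),\chi(x)\xi)$. Since $\delta L\le1$, the right-hand side of \eqref{picone} is at most $(k_\Gamma+\eta)^2L+C_\eta$. Consider the average
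\[
\mathcal M(x)=d\int_I\psi(y)^2\log\varphi_\Omega(x,y)\,dy+D\frac\nu\mu\,\xi^2\log\varphi_\Gamma(x).
\]
For $0<x<L$ we have $\partial_x\Psi=0$. By Jensen's inequality, the left-hand side of \eqref{picone} is therefore at least $(1-C\delta)\int_0^L\mathcal M'^2$. It follows that $|\mathcal M(L)-\mathcal M(0)|^2\le L\big((k_\Gamma+\eta)^2L+C_\eta\big)$. With \eqref{coarse}, we get
\begin{equation}\label{decay}
|\Phi(P)-\Phi(Q)|\le(k_\Gamma+\eta)|P-Q|+C_\eta .
\end{equation}

\emph{Third step: decay in the field.} Let $P,Q$ be the ends of an arc of $\gamma$ whose interior avoids the road. Unless the model is the plane without road, they lie in the same closed half-plane $\{\pm y\ge0\}$. In straightened coordinates, translate the segment $[P,Q]$ vertically by $C_\eta$, away from $\{y=0\}$. By \eqref{coarse}, this changes $\Phi$ at its ends by at most $C_\eta$. Now repeat the second step along the translated segment, with $\Psi_\Gamma=0$ and a compactly supported profile $\psi$ such that $d\int_\R\psi^2=1$ and $\int_\R(d\psi'^2+(\lambda-r)\psi^2)\le(k_0+\eta)^2$. The support of $\Psi$ meets neither $\Gamma$ nor $\partial\Omega$, and we obtain \eqref{decay} with $k_0$ in place of $k_\Gamma$.

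\emph{Last step: conclusion.} Cut $\gamma$ at its first and last points on the road, if there are any. The wave number is $k_0$ on the two outer arcs and at least $k_\Gamma$ on the middle one. Hence
\[
\Phi(Y)\ge-\int_\gamma k(\cdot,\lambda)\,ds-\eta l-C_\eta .
\]
By \eqref{rough}, $\int_M^{+\infty}e^{-\lambda t-a_t}\,dt\le C_\eta e^{-\eta M}$, which is at most $\frac12e^{\Phi(Y)}$ for $M=C_\eta l$. So some $t\in[3,M]$ satisfies $\lambda t+a_t(Z,Y)\le-\Phi(Y)+\log(2M)$. It remains to take $l$ so large that $C_\eta+\log(2C_\eta l)\le\eta l$.
\end{proof}

\section{Asymptotically flat networks}\label{proofs}

\subsection{Two lemmas on curves}

The geodesics of $\rho_\lambda$ depend on $\lambda$, whereas \eqref{fermat} asks for one curve that suits all frequencies. The first lemma provides it. Let $J_\eta=[\frac1{2r},\frac1{r+\eta}]$.

\begin{lemma}\label{onecurve}
Let $P_i,Q_i\in\overline\Omega$ and $\rho_i=\rho(P_i,Q_i)$, for $1\le i\le n$. There are curves $\gamma_i$ from $P_i$ to $Q_i$ such that
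\[
\T(\gamma_1,\dots,\gamma_n)\le\max\sum_i\tau_i\,\rho_{1/\tau_i}(P_i,Q_i)+C\sqrt\eta\sum_i\rho_i+C_\eta\Big(\sum_i\rho_i^2\Big)^{1/2}+1,
\]
the maximum being over the non-decreasing sequences in $J_\eta$.
\end{lemma}

\begin{proof}
For a curve $\gamma$, the function $F_\gamma(\tau)=\int_\gamma\sigma(\cdot,\tau)\,ds$ is concave on $(0,\frac1r]$, with values in $[0,C|\gamma|]$. Its supporting lines $\tau\mapsto t+\tau a$ at points of $J_\eta$ therefore satisfy $|t|+|a|\le C_\eta|\gamma|$. For the same reason, $\sigma(Z,\cdot)$ is $C_\eta$-Lipschitz on $J_\eta$.

Since $k_0/C\le k\le k_0$, the curves of length at most $C\rho_i$ suffice to compute $\rho_\lambda(P_i,Q_i)$. Let $E_i$ be the set of the supporting lines $(t,a)$ of all these curves. Then $\operatorname{diam}E_i\le C_\eta\rho_i$, and $\inf_{E_i}(t+\tau a)=\tau\rho_{1/\tau}(P_i,Q_i)$ on $J_\eta$. Lemma \ref{round} selects one line in each $E_i$. Let $\gamma_i$ be a curve from which it comes. For every non-decreasing sequence in $J_\eta$, the sum $\sum F_{\gamma_i}(\tau_i)$ is then at most the maximum in the statement plus $C_\eta(\sum\rho_i^2)^{1/2}+1$.

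Now let $\tau(s)\in J$ be non-decreasing along the broken curve. Replacing it with $\min(\tau,\frac1{r+\eta})$ lowers the integral of $\sigma$ by at most $C\sqrt\eta\sum\rho_i$, since $\sigma\le C\sqrt\eta$ on $J\setminus J_\eta$. Freezing it on each $\gamma_i$ at its initial value then changes the integral by at most $C_\eta\max\rho_i$, since its total variation is at most $1/r$.
\end{proof}

The second lemma lets us ignore what happens at the junctions.

\begin{lemma}\label{bridge}
Let a curve of length at most $L$, issued from $X$, be cut into consecutive pieces. Some pieces are called bad; each of them has length at most $1/\delta$ and starts at a point that is not $\delta$-flat. Then the bad pieces are contained in disjoint blocks of consecutive pieces such that the number of blocks, and the sum of the distances between the two ends of each block, are at most $4(\Sd_\delta(X,L)+1)$.
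\end{lemma}

\begin{proof}
Cover the points of the curve that are not $\delta$-flat by balls $B(Z_j,r_j)$ with $r_j\ge1/\delta$ and $\sum r_j\le\Sd_\delta(X,L)+1$. Give each bad piece a label $j$ such that it lies in $B(Z_j,2r_j)$. The first block runs from the first bad piece to the last one with the same label. Repeat this with the pieces that follow. Each label is used for at most one block, and the ends of that block are at distance at most $4r_j$.
\end{proof}

We turn to Theorem \ref{unif}. By \eqref{ballistic}, we may assume that $\ell$ is larger than any given constant $C_\eta$. We take $\delta$ small in terms of $\eta$, and write $\Sd=\Sd_\delta(X,C\ell)$.

\subsection{Upper bound on the speed}

Assume that $\sup_{B(Y,1)}w(t)\ge\eps$. We claim that
\begin{equation}\label{half1}
T(X,Y)\le t+C\sqrt\eta\,\ell+C_\eta(1+\Sd).
\end{equation}
We may assume that $t\le\ell/c_{KPP}$. By \eqref{ballistic}, we can write $t=nh$ with $1/\eta\le h\le2/\eta$. Take the chain of Proposition \ref{upper} and join its points by geodesics. This gives a curve of length at most $C\ell$.

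Call the step $i$ bad if $X_{i-1}$ is not $\delta$-flat and $\rho_i<C_1(h+K)$, and good otherwise. We take $\delta$ so small that $C_1(h+K)\le1/\delta$ and that Lemma \ref{stepup} applies with the time $h+K$. For $\tau\in J_\eta$, this lemma and \eqref{rough} give
\[
h+\tau a_i+C\sqrt h\ \ge\ \begin{cases}\tau\rho_{1/\tau}(X_{i-1},X_i)&\text{if $i$ is good,}\\ 0&\text{if $i$ is bad.}\end{cases}
\]
If $(\tau_i)$ is non-decreasing in $J_\eta$, then \eqref{abel} and Proposition \ref{upper} give $\sum\tau_ia_i\le Cn\log h$. Hence
\[
\sum_{i\text{ good}}\tau_i\,\rho_{1/\tau_i}(X_{i-1},X_i)\le t+Cn\sqrt h\le t+C\sqrt\eta\,\ell .
\]
Apply Lemma \ref{onecurve} to the good steps. It gives a broken curve with $\T\le t+C\sqrt\eta\,\ell+C_\eta\sqrt\ell$. Delete its pieces that belong to the blocks of Lemma \ref{bridge}, and join the two ends of each block by a geodesic. We obtain a curve from $X$ to $Y$, and $\T$ has increased by at most $C(1+\Sd)$. By Young's inequality, this proves \eqref{half1}.

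\subsection{Lower bound on the speed and conclusion}

We now claim that
\begin{equation}\label{half2}
t^+(Y)\le T(X,Y)+C\sqrt\eta\,\ell+C_\eta(1+\Sd).
\end{equation}
Let $l,M$ be given by Lemma \ref{steplow}. Take a curve $\gamma$ from $X$ to $Y$ with $\T(\gamma)\le T(X,Y)+1$, so that $|\gamma|\le C\ell$. Cut it into $\lceil|\gamma|/l\rceil$ pieces of length at most $l$, and call bad those that start at a point that is not $\delta$-flat. Replace each block of Lemma \ref{bridge} by a geodesic, cut into pieces of length at most $l$. We obtain a chain with $n\le C\eta\ell+C(1+\Sd)$ steps. At most $C(1+\Sd)$ of them are new. The others correspond to pieces $\gamma_i$ of $\gamma$ that start at $\delta$-flat points.

Let $E_i=\{(t,a_t(X_{i-1},X_i)):3\le t\le M\}$. By \eqref{rough}, these sets are bounded by $C_\eta$. Let $\tau\in[\eta,\eta+C_0]$, and let $\hat\tau$ be the point of $J$ closest to $\tau$. For a step that is not new,
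\[
\inf_{E_i}(t+\tau a)\le\int_{\gamma_i}\sigma(\cdot,\hat\tau)\,ds+C\sqrt\eta\,l .
\]
Indeed, if $\tau\le\frac1{r+\eta}$, this follows from Lemma \ref{steplow} with $\lambda=1/\tau$ and from Lemma \ref{wave}(ii). Otherwise $t+\tau a\le\tau((r+\eta)t+a)$, and we use Lemma \ref{steplow} with $\lambda=r+\eta$, for which $k\le C\sqrt\eta$.

If $(\tau_i)$ is non-decreasing, so is $(\hat\tau_i)$, and these integrals add up to at most $\T(\gamma)$. Lemma \ref{round} therefore gives $(t_i,a_i)\in E_i$ such that, for every non-decreasing sequence in $[\eta,\eta+C_0]$,
\[
\sum_i(t_i+\tau_ia_i)\le T':=T(X,Y)+C\sqrt\eta\,\ell+C_\eta(1+\Sd).
\]
Here the term $C_\eta\sqrt n$ has been absorbed by Young's inequality. Choose $\tau_i=\eta$ for $i\le j$ and $\tau_i=\eta+C_0$ for $i>j$. Since $a_i\ge-rt_i-C$, we find
\[
(1-r\eta)\sum_it_i+C_0\max_{0\le j\le n}\sum_{i>j}a_i\le T'+Cn .
\]
Both terms on the left are non-negative. So Proposition \ref{lower} yields $t^+(Y)\le(1-r\eta)^{-1}T'+Cn+C_\eta$, which gives \eqref{half2}.

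As $\eta$ is arbitrary and $t^-\le t^+$, \eqref{half1} and \eqref{half2} prove Theorem \ref{unif}. In Theorem \ref{main}, \eqref{datum} holds after decreasing $\kappa$, and $T(X,Y)\ge\ell/C$. Hypothesis \ref{af} and Theorem \ref{unif} then show that $|t^\pm(Y)-T(X,Y)|-\eta\,T(X,Y)$ is bounded above in $Y$, for all $\eta$ and $\eps$. Theorem \ref{main} follows. \qed

\section{Conical fields and periodic networks}\label{appl}

\subsection{Speed in all directions of a cone}

\begin{proof}[Proof of Theorem \ref{cone}]
Hypotheses \ref{gn} and \ref{af} hold, so we only have to compute $T$.

\emph{First step: reduction to the exact cone.} For every $\zeta>0$, the function $g(x)-a|x|$ agrees for large $|x|$ with a $\zeta$-Lipschitz function. The corresponding vertical shear is $(1+\zeta)$-bi-Lipschitz, and maps the field onto one that agrees with the cone outside a bounded set. A change in a bounded set alters $T(X,\cdot)$ by a bounded amount, since the part of a curve before its last visit to that set can be replaced by a geodesic. By homogeneity, it is enough to compute $T(0,Y)$ in the exact cone, for $|Y|=1$. Let $e_1,e_2$ be the unit vectors of the roads. Note that $\sigma_1\le\sigma_2\le\sigma_0$.

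\emph{Second step: reduction to polygons.} Let $xe_1$ be the last point of a curve $\gamma$ on $\Gamma_1$. Suppose that, from then on, $\gamma$ meets $\Gamma_2$, first at $ye_2$ and last at $y'e_2$. Taking the value $\tau$ up to $ye_2$ and $\tau'$ afterwards, we get $\T(\gamma)\ge\max_{\tau\le\tau'}F$, where
\[
F=x\,\sigma_1(\tau)+\rho(xe_1,ye_2)\,\sigma_0(\tau)+|y-y'|\,\sigma_2(\tau')+\rho(y'e_2,Y)\,\sigma_0(\tau').
\]
Conversely, the geodesic polygon through $0,xe_1,ye_2,y'e_2,Y$ has $\T\le\max_{\tau\le\tau'}F$. Indeed, given a non-decreasing $\tau(s)$, let $\tau$ maximize $\sigma_1$ on the closure of its range on the first side, and let $\tau'$ maximize $\sigma_2$ on the closure of its range on the third side. The bound follows because $\sigma_0$ decreases on $J$. The curves that do not meet $\Gamma_2$ after $xe_1$ are treated in the same way, with $\tilde F=x\sigma_1(\tau)+\rho(xe_1,Y)\sigma_0(\tau)$. So $T(0,Y)$ is the smaller of $\inf\max\tilde F$ and $\inf\max F$.

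\emph{Last step: computation.} Two points of norms $x,y$, at an angle $\vartheta$ in the cone, are at distance $(x^2+y^2-2xy\cos\min(\vartheta,\pi))^{1/2}$. Hence $F$ and $\tilde F$ are convex in $(x,y,y')\in\R_+^3$. They are concave in $(\tau,\tau')$, so we can exchange the infimum and the maximum \cite{Si}. For $0\le s\le\sigma_0(\tau)$, a direct computation gives
\[
\inf_{x\ge0}\Big\{xs+\sigma_0(\tau)\big(x^2+y^2-2xy\cos\min(\vartheta,\pi)\big)^{1/2}\Big\}=y\,H(s,\tau,\vartheta).
\]
This settles $\tilde F$. In $F$, the infimum in $x$ turns the first two terms into $y\sigma_{12}(\tau)$. The infimum in $y$ then turns the first three into $y'\min\{\sigma_{12}(\tau),\sigma_2(\tau')\}$. The infimum in $y'$ gives the stated formula. Finally, \eqref{slow} follows from $H(s,\tau,0)=s$.
\end{proof}

If $D_1=D_2$, then $\sigma_{12}\ge\sigma_2$ and $c(0)=1/\max\sigma_2$ for every opening. The case $\vartheta_0=\pi$ identifies this number with $c_{BRR}$, and we recover the speed found in \cite{Du}.

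\subsection{Three effects of the geometry}

\begin{proof}[Proof of Corollary \ref{effects}]
(i) Removing $\Gamma_1$ gives the speed $1/\max\sigma_2$, and removing $\Gamma_2$ gives $1/\max\sigma_{12}$. The function $\sigma_{12}$ is concave, as an infimum of concave functions. It suffices to find an interior point $\bar\tau$ of $J$ where $\sigma_{12}=\sigma_2$ and $\sigma_{12}'>0>\sigma_2'$. Indeed, if $\tau\le\tau'$ then $\tau\le\bar\tau$ or $\tau'\ge\bar\tau$. So \eqref{slow} equals $\sigma_2(\bar\tau)$, which is smaller than both maxima.

Fix $D_1>D_2>2d$ and write $\sigma_i=\sigma_0\cos\alpha_i$. For $\lambda$ near $2r$, \eqref{disp} reads
\[
D_ik_0^2\cos^2\alpha_i=\lambda+\frac{\mu\,dk_0\sin\alpha_i}{\nu+dk_0\sin\alpha_i}.
\]
Apply the implicit function theorem to the unknown $\mu\alpha_i$, with parameter $1/\mu$. As $\mu\to+\infty$, we get $\mu\alpha_i\to\nu(D_ik_0^2-\lambda)/(dk_0)$ in $C^1$ on a fixed neighbourhood of $\lambda=2r$. For large $\mu$, on this neighbourhood, we thus have $\alpha_1>\alpha_2>0$ and $\partial_\tau(\alpha_1-\alpha_2)<0$. Since $\sigma_2\le\sigma_0$ and $\sigma_2\to\sigma_0$ there, this neighbourhood also contains the largest maximizer $\tau_2$ of $\sigma_2$. Fix such a $\mu$. By Lemma \ref{wave}(iii), $\tau_2$ is interior to $J$, so $\sigma_2'(\tau_2)=0$.

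Take $\bar\tau>\tau_2$ close to $\tau_2$, and choose $\vartheta_0=\alpha_1(\bar\tau)-\alpha_2(\bar\tau)$. Near $\bar\tau$ we have $\sigma_{12}=\sigma_0\cos(\alpha_1-\vartheta_0)$. At $\bar\tau$, therefore,
\[
\sigma_{12}=\sigma_2,\qquad\sigma_{12}'-\sigma_2'=-\sigma_0\sin\alpha_2\ \partial_\tau(\alpha_1-\alpha_2).
\]
As $\bar\tau\downarrow\tau_2$, the last quantity has a positive limit, while $\sigma_2'(\bar\tau)$ is negative and tends to $0$. This gives the required signs.

(ii) Fix $D_2>2d$. By Lemma \ref{wave}(iii), $s_2:=\max\sigma_2$ is smaller than $\max\sigma_0$ and is not attained at $\frac1{2r}$. Choose $\vartheta_0<\pi/2$ with $\sin\vartheta_0\,\max\sigma_0=s_2$. As $D_1\to+\infty$, $\sigma_1\to0$ and $\sigma_{12}\to\sigma_0\sin\vartheta_0$ uniformly on $J$. This limit reaches its maximum $s_2$ only at $\frac1{2r}$. So \eqref{slow} tends to $s_2$, whereas $\max_\tau\min\{\sigma_{12}(\tau),\sigma_2(\tau)\}$ has a smaller limit.

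(iii) Here $\Sd_\delta\le C/\delta$ for all starting points and lengths. By Theorem \ref{unif} and homogeneity, the limit is $T(P,Q)/T(Q,P)$, where $P=(-1,0)$ and $Q=(1,0)$. Let $\sigma$ be the slowness of the road. A curve from $Q$ to $P$ has length at least $2$ and spends its first unit of length in the field. Take $\tau=\frac1{2r}$ there, and a maximizer of $\sigma$ afterwards. This gives $T(Q,P)\ge\max\sigma_0+\max\sigma$. As in the previous proof, the segment $[P,Q]$ gives $T(P,Q)\le\max(\sigma+\sigma_0)$. This is strictly smaller, by Lemma \ref{wave}(iii).
\end{proof}

\subsection{Periodic networks with a large mesh}

\begin{proof}[Proof of Corollary \ref{per}]
Let $T$ refer to $\Gamma$, and let $Z\in\mathbb Z^2$. By subadditivity, $\rho_\lambda(0,qZ)/q$ tends to its infimum $\|Z\|_\lambda$ as the integer $q$ goes to infinity. The convergence is uniform in $\lambda\in[r,2r]$, because $k$ is uniformly continuous in $\lambda$ and only curves of length at most $Cq|Z|$ matter. Constant frequencies give $T(0,Z)\ge N(Z)$. Lemma \ref{onecurve}, applied with $P_i=(i-1)qZ$, $Q_i=iqZ$ and $\eta$ arbitrarily small, gives
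\[
\limsup_{n\to+\infty}\frac{T(0,nqZ)}{nq}\le\max_\lambda\frac{\rho_\lambda(0,qZ)}{q\lambda}.
\]
Let $q\to+\infty$. Since $T(0,\cdot)$ is Lipschitz, we get $T(0,Y)=N(Y)+o(|Y|)$. The time $L\,T(0,Y/L)$ of the network $L\Gamma$ has the same behaviour.

The networks $L\Gamma$, $L\ge1$, satisfy Hypothesis \ref{gn} with a common $\kappa$. Fix $\delta$ and a small $\zeta>0$. For large $L$, the points that are not $\delta$-flat lie in the balls of radius $\zeta L$ around the endpoints of the roads. A curve of length $\ell$ meets at most $C_\Gamma(1+\ell/L)$ of these balls. Hence $\Sd_\delta(0,\ell)\le C_\Gamma\zeta(L+\ell)$, and Theorem \ref{unif} concludes the proof.
\end{proof}

\section{The fastest geometry}\label{fastest}

\begin{proof}[Proof of Theorem \ref{limit}]
\emph{First step: the bound.} If a Lipschitz function $\phi$ satisfies \eqref{form}, then Lemma \ref{davies}, \eqref{sand} and \eqref{point} give
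\begin{equation}\label{tail}
\sup_{B(Y,1)}w(t)\le C_{\lambda,\operatorname{Lip}\phi}\ e^{\lambda t-\phi(Y)+\phi(X)} .
\end{equation}
Let $\alpha=\sqrt{r/(\overline D-d)}$ and $\lambda_*=\overline D\alpha^2=d\alpha^2+r=c_{\max}\alpha$. The function $\phi=\alpha\rho(X,\cdot)$ satisfies $[\phi]^2+rb\le\lambda_*$, both in the field and on the roads. So \eqref{tail} holds with $\lambda=\lambda_*$, which proves the first claim.

\emph{Second step: the case of equality.} Let $\chi(Z)=q\,e\cdot Z+\chi_0(Z)$, where $q\in\R$ and $\chi_0$ is smooth and $G$-periodic. For $\theta\in\R$, set $\phi_\theta=\alpha\,e\cdot Z+\theta\chi$ and $V_\theta=[\phi_\theta]^2+rb$. Let $\Lambda(\theta)$ be the largest eigenvalue of $\mathcal A+V_\theta$ on the cell $\mathcal C=\overline\Omega/G$, where the resolvent is compact. For $z\in\F$, the periodic function $(\sum_{p\in G}z(\cdot+p)^2)^{1/2}$ has energy at most $\E(z)$ on $\mathcal C$. Hence $\phi_\theta$ satisfies \eqref{form} with $\lambda=\Lambda(\theta)$. Applying \eqref{tail} along the sequence $(Y_n)$ gives
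\begin{equation}\label{support}
\Lambda(\theta)\ge c_{\max}(\alpha+\theta q)\qquad\text{for all }\theta .
\end{equation}
In particular $\Lambda(0)\ge\lambda_*$, whereas $V_0\le\lambda_*$. So a principal eigenfunction for $\theta=0$ has zero energy and is constant, and $V_0=\lambda_*$ almost everywhere. This means that the roads are parallel to $e$.

The eigenvalue $\Lambda(0)=\lambda_*$ is simple and isolated. Thus $\Lambda$ is differentiable at $0$, and $\Lambda'(0)$ is the mean of $\partial_\theta V_\theta|_{\theta=0}$ on $\mathcal C$. Since \eqref{support} is an equality at $0$, we also have $\Lambda'(0)=c_{\max}q=D\alpha q$. Let $\tilde m$ be the measure equal to $d$ times the area on $\Omega$ plus $D\frac\nu\mu\,ds$ on $\Gamma$. We have shown that
\[
2\int_{\mathcal C}e\cdot\nabla\chi\ d\tilde m=Dq\,m(\mathcal C).
\]
With $q=0$, this says that $e\cdot\nabla\tilde m=0$ in the sense of distributions in $\R^2$. So $\tilde m$ is invariant under the translations parallel to $e$. The same is true of its absolutely continuous and singular parts, hence of $\Omega$ and $\Gamma$. With $q=1$ and $\chi_0=0$, writing $A$ and $L$ for the area of field and the length of road in $\mathcal C$, we get
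\[
2\Big(dA+D\frac\nu\mu L\Big)=D\Big(A+\frac\nu\mu L\Big),
\]
that is, $A/L=R_M$.
\end{proof}

\end{document}
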